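# Faster Local Simulation of Greedy Algorithms via Nested Hashing

Claude

*Autonomous unpublished manuscript*

## Abstract

Many graph problems have a simple sequential solution: visit the nodes in any order, and let each node decide from what it sees within distance $\ell$. Such greedy algorithms make up the SLOCAL model. The standard way to run an arbitrary one in the distributed LOCAL model is the network decomposition of Linial and Saks (1993), which takes $O(\ell\log^2 n)$ rounds. Faster algorithms exist for particular problems, but to our knowledge this general bound has never been improved.

We show that it is not optimal. Every SLOCAL algorithm of locality $\ell$ can be simulated on every $n$-node graph in $O(\ell\log^2 n/\log\log n)$ rounds with high probability. This gives $o(\log^2 n)$-round algorithms for maximal independent sets in arbitrary hypergraphs and for first-fit coloring. Our main tool is *nested hashing*, a relative of the geometric hashing that Czumaj, Gao, Ghaffari and Jiang used to parallelize Euclidean $k$-center. It confines a chain of dependent decisions to one ball, however many buckets the chain visits.

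## 1 Introduction

**Greedy algorithms and the SLOCAL model.** The SLOCAL model of Ghaffari, Kuhn and Maus [GKM17] formalizes greedy graph algorithms. Nodes are processed one at a time, in an arbitrary order. When its turn comes, a node reads the current states of the nodes within distance $\ell$ and then fixes its own state. The parameter $\ell$ is the *locality*. The greedy algorithms for maximal independent set (MIS) and for coloring have locality 1.

**The LOCAL model.** In the LOCAL model [Lin92], the nodes work simultaneously. In each synchronous round, every node may send a message of any size to each neighbor. The goal is to minimize the number of rounds. A basic question is how the two models compare:

> How many LOCAL rounds are needed to simulate an arbitrary greedy algorithm?

**Prior work via network decomposition.** The standard answer uses a *network decomposition* [AGLP89]. This is a partition into clusters, colored so that adjacent clusters have different colors. The colors are processed in turn, and each cluster runs the greedy algorithm on its own nodes. Linial and Saks [LS93] gave a randomized construction with $O(\log n)$ colors and weak diameter $O(\log n)$. It yields a simulation in $O(\ell\log^2 n)$ rounds [GKM17].

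Later work has mainly been about removing the randomness. Rozhoň and Ghaffari [RG20] gave the first deterministic polylogarithmic bound, and Ghaffari and Grunau [GG24] reached $\ell\log^2 n\cdot\mathrm{poly}(\log\log n)$ rounds. The randomized bound itself has stayed the same.

**Challenges in going below $\log^2 n$.** The simulation pays the number of colors times the cluster diameter, and the known tradeoffs do not reduce this product. With $O(\log n/\log\log n)$ colors, the construction of [LS93] has diameter $\log^{1+\Omega(1)}n$. With diameter $O(\log n/\log\log n)$, it has $\log^{1+\Omega(1)}n$ colors. This raises the question of whether every general simulation needs $\Omega(\log^2 n)$ rounds.

### 1.1 Our Results

We answer this question in the negative.

**Theorem 1.1.** *For every SLOCAL algorithm $\mathcal A$ of locality $\ell\ge1$, there is a randomized LOCAL algorithm that always produces the output of $\mathcal A$ under some processing order. This order is independent of the random bits of $\mathcal A$. For every constant $c$, on every graph with at most $n$ nodes, all nodes finish within $O(\ell\log^2 n/\log\log n)$ rounds with probability at least $1-n^{-c}$.*

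The theorem makes no assumption on the degrees or on the size of the states. It follows from a tail bound for individual nodes.

**Theorem 1.2.** *In the algorithm of Theorem 1.1, for every node $v$ and every $t\in[4,\ln n]$, node $v$ has its output within $O(\ell\, t\log n)$ rounds with probability at least $1-t^{-t/100}$.*

The corresponding failure bound for network decomposition is $2^{-\Omega(t)}$. Table 1 compares the results.

| method | rounds for all nodes | failure per node after $O(\ell t\log n)$ rounds | reference |
|---|---|---|---|
| deterministic decomposition | $\ell\log^2 n\cdot\mathrm{poly}(\log\log n)$ | n/a | [GG24] |
| randomized decomposition | $O(\ell\log^2 n)$ | $2^{-\Omega(t)}$ | [LS93, GKM17] |
| nested hashing | $O(\ell\log^2 n/\log\log n)$ | $2^{-\Omega(t\log t)}$ | Theorems 1.1, 1.2 |

*Table 1: Simulating an arbitrary SLOCAL algorithm of locality $\ell$.*

**Structural form.** The result is also new, as far as we know, as a statement about graphs. It improves the $O(\log^2 n)$ bound for the low-diameter orderings of [GKM17].

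**Theorem 1.3.** *Every $n$-vertex graph has an acyclic orientation in which the two ends of every directed path are at distance $O(\log^2 n/\log\log n)$ in the underlying graph.*

**Applications.** An MIS of a hypergraph is a maximal vertex set that contains no hyperedge. A *first-fit* coloring is a proper coloring in which every node of color $i$ has neighbors of all colors $1,\dots,i-1$ [GKKKN09].

**Corollary 1.4.** *An MIS of an $n$-node hypergraph of any rank, and a first-fit coloring of an $n$-node graph, can be computed in $O(\log^2 n/\log\log n)$ LOCAL rounds with high probability.*

For both problems, the best previous bound that we know in terms of $n$ alone is $O(\log^2 n)$ [LS93, KNPR14].

**What remains open.** We do not determine the optimal cost of simulation. Khoury and Schild [KS26] proved that MIS needs $\Omega(\log n/\log\log n)$ randomized rounds. For $\ell=1$, this leaves a gap of a factor $\log n$.

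### 1.2 Technical Overview

Our starting point is the work of Czumaj, Gao, Ghaffari and Jiang [CGGJ25] on massively parallel $k$-center. They hash the input points into buckets of small diameter, so that every neighborhood meets few buckets, and then bound how far a chain of dependent decisions can travel. In low dimension, this lets each bucket replay the relevant part of a greedy MIS algorithm. In high dimension, it gives the chains in Luby's algorithm a superexponential tail, which saves a factor of $\log\log n$. We follow the same plan in the shortest-path metric of an arbitrary graph. This needs a different guarantee from the hash.

#### 1.2.1 Reduction to Schedules

Fix a processing order. The decision of a node $v$ depends only on the nodes reachable from $v$ along paths that keep moving to earlier nodes. If all of them are close to $v$, then $v$ can collect them and replay their decisions. These paths may have many edges. Only the distance between their endpoints matters.

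#### 1.2.2 Nested Hashing

In low dimension, the hash of [CGGJ25] has $d+1$ groups of buckets, each of diameter $O(d^{1.5})$. Their analysis charges one diameter per group, for a total of $O(d^{2.5})$. The analysis of network decomposition has the same form.

These charges can be avoided. The buckets correspond to faces of a cubical grid, and one can arrange that nearby points receive *nested* faces. If smaller faces are processed first, a dependency chain passes only from a face to its subfaces. It then travels $O(d^{1.5})$ in total (Appendix A).

A general graph has no faces, so we use sets of centers instead. Every center draws a random label, as in [MPX13]. A node sorts the nearby centers by their labels, scaled up according to distance. It cuts the list at the first large gap and keeps the centers before the cut. Adjacent nodes see almost the same scaled labels, so one of their sets contains the other.

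Usual clusterings need a gap immediately after the *first* center. With a scaling factor of $e^{1/J}$ per edge, this fails with probability $O(1/J)$. We accept a gap anywhere among the first $J$ centers, which fails with probability $e^{-\Omega(J)}$.

#### 1.2.3 Combining Scales

Suppose that doubling the radius $r$ multiplies the size of the ball around $v$ by at most $e^g$. Then we can take $J\approx r/g$. A nested hash adds $O(r)$ to the length of a dependency chain and misses $v$ with probability $e^{-\Omega(r/g)}$. So the exponent gained per unit of distance is $\Omega(1/g)$, *whatever the radius is*. For usual clusterings, this rate deteriorates as the radius grows.

We can therefore use many radii. A ball has at most $n$ nodes, so among $m$ consecutive doublings at least half have $g=O(\log n/m)$. We give every radius the same budget, which means that no node has to know which radii suit it. With $m=\Theta(\log\log n)$, a total budget of $O(\log^2 n/\log\log n)$ brings the failure probability down to $1/\mathrm{poly}(n)$.

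### 1.3 Related Work

Partitions in which every small ball meets few parts are known as sparse partitions or consistent hashing [JLNRS05, Fil24, CJKVY22]. Nested faces and gaps between sorted coordinates are classical in dimension theory, where they arise from barycentric subdivision. Our labels are the exponential shifts of Miller, Peng and Xu [MPX13], written multiplicatively. Claim 3.4 is a standard estimate for such shifts, and we prove it for completeness. A gap after the first center is the basis of the decomposition of Elkin and Neiman [EN16].

Saving a factor of $\log\log n$ by finding radii of slow growth goes back to work on 0-extension [FHRT03] and Lipschitz extension [LN05]. The closest distributed use is by Davies-Peck [Dav26]. He clusters with polynomially distributed shifts to approximate matching and vertex cover in $O(\log n/\log^2\log n)$ rounds. That result, like other bounds below $\log^2 n$ (for example [Lub86, BLS26]), relies on the structure of a specific problem. Our contribution is to use nested sets of centers as a schedule, which makes the growth argument apply to every greedy algorithm.

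## 2 Preliminaries

For a graph $G=(V,E)$, let $\mathrm{dist}$ be the hop distance and let $B(v,r):=\{u:\mathrm{dist}(u,v)\le r\}$. The graph $G^\ell$ joins every two distinct nodes at distance at most $\ell$. Nodes have unique identifiers and know an upper bound $n$ on $|V|$. We assume that $n$ exceeds a sufficiently large constant, since otherwise every node can collect its whole component in $O(1)$ rounds.

**Models.** In $T$ LOCAL rounds, a node can learn its radius-$T$ neighborhood, including inputs and random choices. Nodes keep relaying messages after they have produced their output. As is customary for exponential shifts, we allow real-valued random labels.

In SLOCAL, the new state of a node $v$ is a function of two things: the neighborhood $B(v,\ell)$ with its inputs and random bits, and the states of the already processed nodes in it. The state includes the output.

**Schedules.** A *schedule* is a total order $\prec$ on $V$. A path $v_0,\dots,v_k$ is *descending* if $v_0\succ\dots\succ v_k$. Let $A(v)$ be the set of nodes on descending paths that start at $v$, including $v$ itself. The *reach* of $v$ is
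$$\rho(v):=\max_{u\in A(v)}\mathrm{dist}(v,u).$$

**Exponential variables.** We use the following standard properties.

**Fact 2.1.** *Let $X_1,\dots,X_N$ be independent exponential variables with rates $\lambda_1,\dots,\lambda_N$.*

1. *The minimum is exponential with rate $\sum_i\lambda_i$. Moreover, $\Pr[X_1\le X_2]=\lambda_1/(\lambda_1+\lambda_2)$, and $\mathbb E[e^{-sX_1}]=\lambda_1/(\lambda_1+s)$ for $s\ge0$.*
2. *Condition on the order $X_{\pi(1)}<\dots<X_{\pi(N)}$. Let $Y_0:=X_{\pi(1)}$ and $Y_i:=X_{\pi(i+1)}-X_{\pi(i)}$. Then $Y_0,\dots,Y_{N-1}$ are independent, and $Y_i$ is exponential with rate $\sum_{k>i}\lambda_{\pi(k)}$.*

## 3 Nested Hashing

**Definition 3.1.** A map $\varphi:V\to2^V$ is a *nested hash of radius $R$* if it satisfies the following.

- **Radius:** $\varphi(v)\subseteq B(v,R)$ for every node $v$.
- **Nesting:** for every edge $\{u,v\}$, either $\varphi(u)\subseteq\varphi(v)$ or $\varphi(v)\subseteq\varphi(u)$.

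We say that $\varphi$ *misses* $v$ if $\varphi(v)=\emptyset$.

**Lemma 3.2.** *Let $g\ge J\ge4$ be integers and let $r:=2gJ$. There is a $2r$-round randomized LOCAL algorithm that always computes a nested hash of radius $2r-1$. Every node $v$ with $|B(v,2r)|\le e^g|B(v,r)|$ is missed with probability at most $e^{-J/4}$.*

> **Algorithm 1: Nested hash with parameters $g$, $J$ and $r=2gJ$**
>
> 1. Every node $c$ draws an independent exponential label $E_c$ of rate 1.
> 2. Every node $v$ computes $X_c(v):=E_c\cdot e^{\mathrm{dist}(v,c)/J}$ for all $c\in B(v,2r)$.
> 3. It sorts these nodes as $c_1,\dots,c_N$ by increasing $X_c(v)$, and sets $X_{c_{N+1}}(v):=\infty$.
> 4. Let $j$ be the least index with $X_{c_{j+1}}(v)>e^{1/J}X_{c_j}(v)$.
> 5. If $\{c_1,\dots,c_j\}\subseteq B(v,2r-1)$, set $\varphi(v):=\{c_1,\dots,c_j\}$. Otherwise set $\varphi(v):=\emptyset$.

The index $j$ exists because $X_{c_{N+1}}(v)=\infty$. The round bound and the radius property are immediate. We verify nesting first, and then bound the two ways in which a node can be missed.

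**Claim 3.3.** *The map $\varphi$ has the nesting property.*

*Proof.* Suppose that for some edge $\{u,v\}$ there are $a\in\varphi(u)\setminus\varphi(v)$ and $b\in\varphi(v)\setminus\varphi(u)$. By step 5, $b\in B(v,2r-1)\subseteq B(u,2r)$. So $b$ appears in the list of $u$, after the gap, while $a$ appears before the gap. Hence $X_b(u)>e^{1/J}X_a(u)$. By symmetry, $X_a(v)>e^{1/J}X_b(v)$.

Distances from $u$ and from $v$ differ by at most 1. Therefore
$$X_b(u)>e^{1/J}X_a(u)\ge X_a(v)>e^{1/J}X_b(v)\ge X_b(u),$$
a contradiction. ∎

Now fix a node $v$ with $|B(v,2r)|\le e^g|B(v,r)|$, and write $X_c:=X_c(v)$. These variables are independent and exponential, with rates $\lambda_c:=e^{-\mathrm{dist}(v,c)/J}$.

**Claim 3.4.** $\Pr[j>J]\le(1-1/e)^J$.

*Proof.* If $N\le J$, the event is impossible, so assume $N\ge J+1$. If $j>J$, each of the first $J$ consecutive ratios is at most $e^{1/J}$, and so $X_{c_{J+1}}\le eX_{c_1}$.

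Condition on the sorted order, and let $Y_0,Y_1,\dots$ be as in Fact 2.1. Let $W_i$ be the rate of $Y_i$, and note that $W_i\le W_0$. The inequality $X_{c_{J+1}}\le eX_{c_1}$ says that $Y_0\ge\frac1{e-1}\sum_{i=1}^JY_i$. Its conditional probability is
$$\mathbb E\left[\exp\Big(-\frac{W_0}{e-1}\sum_{i=1}^JY_i\Big)\right]=\prod_{i=1}^J\frac{W_i}{W_i+W_0/(e-1)}\le\Big(\frac{e-1}{e}\Big)^J.$$
Averaging over the order proves the claim. ∎

Let $Z_{\rm in}$ be the minimum of $X_c$ over $B(v,r)$. Let $Z_{\rm out}$ be the minimum of $X_c$ over the nodes at distance exactly $2r$ from $v$, or $\infty$ if there are none.

**Claim 3.5.** $\Pr[Z_{\rm out}\le eZ_{\rm in}]\le e^{1-J}$.

*Proof.* We may assume that some node is at distance $2r$. The two minima are then independent exponential variables. Since $r/J=2g$, their rates satisfy
$$W_{\rm out}\le|B(v,2r)|\,e^{-4g}\qquad\text{and}\qquad W_{\rm in}\ge|B(v,r)|\,e^{-2g}.$$
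The variable $Z_{\rm out}/e$ has rate $eW_{\rm out}$. By Fact 2.1 and the growth assumption,
$$\Pr[Z_{\rm out}\le eZ_{\rm in}]=\frac{eW_{\rm out}}{eW_{\rm out}+W_{\rm in}}\le e\cdot e^{g}\cdot e^{-2g}=e^{1-g}\le e^{1-J}.\qquad∎$$

*Proof of Lemma 3.2.* Suppose that $j\le J$ and $Z_{\rm out}>eZ_{\rm in}$. There is no gap before index $j$, so
$$X_{c_j}\le e^{(j-1)/J}X_{c_1}\le eZ_{\rm in}<Z_{\rm out}.$$
Thus none of $c_1,\dots,c_j$ is at distance $2r$ from $v$, and $v$ is not missed.

By Claims 3.4 and 3.5, $v$ is missed with probability at most $(1-1/e)^J+e^{1-J}$. We have $1-1/e<e^{-0.45}$, so for $J\ge4$ each of the two terms is at most $\frac12e^{-J/4}$. ∎

## 4 LOCAL Algorithms for Schedules of Small Reach

**Lemma 4.1.** *There is a randomized LOCAL algorithm that defines a schedule of $G$ with the following guarantee. For every node $v$ and every $t\in[4,\ln n]$, with probability at least $1-t^{-t/100}$,*

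1. *$\rho(v)\le32\,t\ln n$, and*
2. *within $45\,t\ln n$ rounds, $v$ determines $A(v)$ and the order on it, and knows that it has done so.*

*In every outcome, $v$ can determine $A(v)$ and the order on it by collecting its component.*

**Proof overview.** We first turn any sequence of nested hashes into a schedule, in which each hash adds at most twice its radius, plus one, to the reach. We then choose a sequence that misses each node with very small probability.

Let $\varphi_1,\dots,\varphi_Q$ be nested hashes of $G$ with radii $R_1,\dots,R_Q$. The *stage* of $v$, denoted $\mathrm{st}(v)$, is the least $q$ with $\varphi_q(v)\ne\emptyset$. The *induced schedule* orders the nodes lexicographically by
$$\big(\mathrm{st}(v),\ |\varphi_{\mathrm{st}(v)}(v)|,\ \mathrm{ID}(v)\big).$$
Nodes missed by every hash come last, in order of identifier.

**Lemma 4.2.** *In the induced schedule, if $\mathrm{st}(v)\le q$, then $\rho(v)\le\sum_{p\le q}(2R_p+1)$.*

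*Proof.* Stages do not increase along a descending path from $v$. The path therefore splits into consecutive segments, with at most one segment for each stage $p\le q$.

Let $w_0,\dots,w_k$ be the segment of stage $p$. The nodes $w_i$ and $w_{i+1}$ are adjacent, so one of $\varphi_p(w_i)$ and $\varphi_p(w_{i+1})$ contains the other. Since $w_{i+1}\prec w_i$, we also have $|\varphi_p(w_{i+1})|\le|\varphi_p(w_i)|$. Hence
$$\varphi_p(w_0)\supseteq\varphi_p(w_1)\supseteq\dots\supseteq\varphi_p(w_k)\ne\emptyset.$$
Any center in $\varphi_p(w_k)$ is within distance $R_p$ of both $w_0$ and $w_k$. So $\mathrm{dist}(w_0,w_k)\le2R_p$. Moving to the next segment takes one more edge, and summing over the segments proves the lemma. ∎

Algorithm 2 specifies the sequence. Every hash is computed on the whole graph $G$, so all of them can be computed concurrently.

> **Algorithm 2: Schedule**
>
> 1. For each *epoch* $m=1,\dots,\lfloor\log_4\ln n\rfloor$:
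>    - Let $g_m:=\lceil2\ln n/m\rceil$.
>    - For each *scale* $i=1,\dots,m$, let $J_i:=2^{i+1}$. Append to the sequence $4^m/J_i$ independent runs of Algorithm 1 with parameters $g_m$ and $J_i$.
> 2. Return the schedule induced by this sequence.

**Parameters.** The number $4^m/J_i$ is a positive integer, because $i+1\le2m$. From $4^m\le\ln n$ and $m\le2^m$ we get
$$4\le J_i\le2^{m+1}\le g_m\le\frac{3\ln n}{m}.\tag{1}$$
In particular, Lemma 3.2 applies to every run. Within epoch $m$, we write $r_i:=2g_mJ_i$.

**Lemma 4.3.** *For every node $v$, the probability that all hashes of epoch $m$ miss $v$ is at most $\exp(-m4^m/8)$.*

*Proof.* Call scale $i$ *good* if $|B(v,2r_i)|\le e^{g_m}|B(v,r_i)|$. Since $r_{i+1}=2r_i$,
$$\prod_{i=1}^m\frac{|B(v,2r_i)|}{|B(v,r_i)|}=\frac{|B(v,2r_m)|}{|B(v,r_1)|}\le n.$$
Every factor is at least 1, and the factor of a scale that is not good exceeds $e^{g_m}\ge n^{2/m}$. So at least $m/2$ scales are good.

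By Lemma 3.2 and independence, the runs of a good scale $i$ all miss $v$ with probability at most
$$\big(e^{-J_i/4}\big)^{4^m/J_i}=e^{-4^m/4}.$$
Whether a scale is good depends only on $G$ and $v$, and different scales use independent labels. Multiplying over the good scales gives the bound. ∎

*Proof of Lemma 4.1.* Let $m:=\lfloor\log_4t\rfloor$, which is one of the epochs of Algorithm 2. Let $\mathcal E$ be the event that some hash of epoch at most $m$ does not miss $v$. We bound the probability of $\mathcal E$, and then show that it implies both items.

**Probability analysis.** We have $4^m\ge t/4$ and $m\ge\frac12\log_4t$. By Lemma 4.3,
$$\Pr[\neg\mathcal E]\le\exp\Big(-\frac{t\ln t}{64\ln4}\Big)\le t^{-t/100}.$$

**Reach analysis.** Consider an epoch $m'\le m$. A run at scale $i$ has radius $2r_i-1$, so it contributes less than $4r_i=8g_{m'}J_i$ to the sum in Lemma 4.2. There are $4^{m'}/J_i$ runs at each of $m'$ scales. By (1), the epoch contributes at most
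$$8g_{m'}\,m'\,4^{m'}\le24\cdot4^{m'}\ln n.$$
Summing over $m'\le m$, the event $\mathcal E$ implies
$$\rho(v)\le D_m:=32\cdot4^m\ln n\le32\,t\ln n.$$

**Round analysis.** By (1), every run in an epoch $m'\le m$ takes at most
$$4g_{m'}2^{m'+1}\le24\cdot2^{m'}\ln n\le12\cdot4^m\ln n$$
rounds. Hence, after $D_m+1+12\cdot4^m\ln n\le45\,t\ln n$ rounds, node $v$ can evaluate all hashes of epochs at most $m$ on $B(v,D_m+1)$. In particular, it knows whether $\mathcal E$ holds.

Suppose that $\mathcal E$ holds. Every $u\in A(v)$ lies in $B(v,D_m)$, and its stage belongs to an epoch at most $m$. Node $v$ can compare $u$ with each neighbor $w$ of $u$. If the stage of $w$ belongs to an epoch at most $m$, then $v$ knows both keys. Otherwise $w\succ u$. So $v$ finds $A(v)$, together with the order on it, by a graph search.

The algorithm does not need to know $t$, since $v$ applies this test for $m=1,2,\dots$ as its view grows. If the test never succeeds, $v$ collects its component, which determines every hash on it. ∎

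## 5 Proof of Theorems 1.1, 1.2 and 1.3: Simulating Greedy Algorithms

**Algorithm.** Let $\mathcal A$ have locality $\ell$. We apply Lemma 4.1 to $H:=G^\ell$, using labels independent of the random bits of $\mathcal A$. One round on $H$ takes $\ell$ rounds on $G$.

Once a node $v$ has determined $A(v)$ in $H$, it collects the radius-$\ell$ neighborhood in $G$ of every node of $A(v)$, with its inputs and random bits. It then runs $\mathcal A$ on the nodes of $A(v)$ in increasing order, and returns the output that this run gives to $v$.

**Correctness analysis.** Compare this local run with the global run of $\mathcal A$ under the schedule $\prec$. When a node $u\in A(v)$ is processed in the global run, the processed nodes that it reads are its earlier neighbors in $H$. All of them belong to $A(v)$, because a descending path to $u$ extends to each of them. So $u$ reads the same set of processed nodes in both runs.

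By induction along $\prec$, every node of $A(v)$ receives the same state in both runs. Thus all nodes return their outputs from one and the same global run. The schedule is independent of the random bits of $\mathcal A$, so any success probability that $\mathcal A$ guarantees for every fixed order is preserved.

**Round complexity analysis.** Fix $v$ and $t\in[4,\ln n]$. By Lemma 4.1, with probability at least $1-t^{-t/100}$, node $v$ determines $A(v)$ within $O(\ell\, t\log n)$ rounds. In that case everything it needs lies within distance $\ell(32\,t\ln n+1)$ in $G$. This proves Theorem 1.2.

Now fix a constant $c\ge1$ and let
$$t:=\frac{200(c+1)\ln n}{\ln\ln n}.$$
For large $n$, we have $4\le t\le\ln n$ and $\ln t\ge\frac12\ln\ln n$. Hence $t^{-t/100}\le n^{-(c+1)}$. By a union bound, with probability at least $1-n^{-c}$, all nodes finish within
$$O(\ell\, t\log n)=O(\ell\log^2n/\log\log n)$$
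rounds. This proves Theorem 1.1.

For Theorem 1.3, take $\ell=1$ and $c=1$. With positive probability, every node has reach $O(\log^2n/\log\log n)$. Fix such a schedule and orient each edge toward its earlier endpoint. The orientation is acyclic, and its directed paths are exactly the descending paths. ∎

### 5.1 Applications

*Proof of Corollary 1.4.* For hypergraph MIS, each node knows its hyperedges, and two nodes are adjacent if they share a hyperedge. The greedy algorithm adds a node unless this would complete a hyperedge among the nodes already added. The resulting set contains no hyperedge. It is maximal, because the hyperedge that caused a rejection still blocks that node at the end.

For first-fit coloring, each node takes the least positive integer not used by an already processed neighbor.

Both algorithms have locality 1 and are correct for every order, so Theorem 1.1 applies. ∎

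## Appendix A: Nested Hashing in Euclidean Space

This appendix proves the Euclidean statement from Section 1.2.2. The main results do not depend on it. The construction is a variant of the face-based hash of [CJKVY22, CGGJ25].

**Lemma A.1.** *Let $s:=2d+3$. There is a map $\varphi$ from $\mathbb R^d$ to the closed faces of the cubical grid of side $s$ with two properties.*

1. *Every point of $\varphi(x)$ is within Euclidean distance $s\sqrt d$ of $x$.*
2. *If $\|x-y\|_\infty\le1$, then one of $\varphi(x)$ and $\varphi(y)$ contains the other.*

*Proof.* Let $a_i(x)$ be the distance from $x_i$ to $s\mathbb Z$. Let $\theta(x)$ be the least $\theta\in\{0,\dots,d\}$ such that no $a_i(x)$ lies in $(\theta,\theta+1]$. It exists by the pigeonhole principle.

Define $\varphi(x)$ as a product of $d$ factors. If $a_i(x)\le\theta(x)$, the $i$-th factor is the multiple of $s$ nearest to $x_i$. Otherwise it is the closed interval between consecutive multiples of $s$ that contains $x_i$. The first property is immediate.

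For the second, assume $\theta(x)\le\theta(y)$. We show coordinate by coordinate that $\varphi(y)\subseteq\varphi(x)$.

- If $a_i(y)>\theta(y)$, then $a_i(y)>\theta(y)+1$. So $a_i(x)>\theta(x)$, and $x_i$ and $y_i$ lie in the same interval. The two factors are equal.
- If $a_i(y)\le\theta(y)$, the multiple of $s$ nearest to $y_i$ is within $d+1<s/2$ of $x_i$. It is therefore also the multiple nearest to $x_i$, and it belongs to the $i$-th factor of $\varphi(x)$. ∎

Now order any finite point set by the dimension of $\varphi(x)$, breaking ties arbitrarily. Along a descending path with steps of Euclidean length at most 1, each face contains the next. As in Lemma 4.2, the ends of the path are within distance $2s\sqrt d=O(d^{1.5})$ of each other.
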